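# The exact noise threshold for full network nonlocality in entanglement swapping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Full network nonlocality certifies that no source in a network is classical, even if the other sources may distribute arbitrary no-signaling resources. In the entanglement-swapping network with a fixed central measurement, the most noise-tolerant certification known is a Bell test on the swapped state. For two Werner sources it needs a product of visibilities above about $0.69$. Here we give two inequalities that, with a complete Bell state measurement, lower this requirement to $1/\sqrt3\approx0.577$. We prove that this value is exact: at or below it, an explicit model with one classical source reproduces all two-outcome measurements of the end parties. We also show that the threshold for the three-outcome measurement used in photonic experiments is exactly the Bell threshold of the Werner state. The new inequalities can certify a source that is local for all projective measurements, and they extend to line networks of any length.

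---

Bell's theorem shows that no classical common cause explains all the correlations of an entangled pair [1]. In a network, the parties are linked by several independent sources, and their independence further restricts classical explanations [2]. The basic example is entanglement swapping, where Bob shares one source with Alice and another with Charlie. Violating the bilocality inequality [3] shows that these two sources are not both classical.

Full network nonlocality (FNN), introduced by Pozas-Kerstjens, Gisin and Tavakoli [4], asks for more. It excludes every model in which one source is classical and the other is limited only by no-signaling. FNN has been observed with photons [5, 6], and Gu *et al.* [7] observed it with independent sources and space-like separated parties. Its main practical obstacle is noise. A recent test on a superconducting processor violated bilocality but fell short of the FNN bounds [8].

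To compare tests, let the sources emit Werner states of visibilities $v_1$ and $v_2$, and write $V=v_1v_2$. For $v_1=v_2=v$, the inequalities used in Ref. [7] need $v>0.921$. The Elegant Joint Measurement needs $v>0.894$ [4], and a recent separable strategy needs $v>0.940$ [9].

An older protocol does better. As noted in Ref. [4], a Bell violation between Alice and Charlie conditioned on Bob's outcome (an event-ready test [10]) implies FNN. With the best Bell inequalities this works exactly when $V>1/K_G(3)$, where $K_G(3)$ is Grothendieck's constant of order three [11]. Since $0.687<1/K_G(3)<0.697$ [12], this means $v\gtrsim0.83$. To our knowledge it is the lowest threshold available when Bob has no input.

Here, we show that a complete Bell state measurement (BSM) produces FNN if and only if $V>1/\sqrt3$, that is, $v>0.760$. The "if" part follows from two new inequalities that use source independence to go below the Bell threshold. The "only if" part follows from a finite model that covers all measurement directions of Alice and Charlie. All results are analytic, and we report no experimental data.

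***FNN in the entanglement-swapping network.*** Alice and Charlie receive inputs $x,z$ and return $a,c=\pm1$. Bob has no input and returns $b$. If the Alice–Bob source is classical, the statistics take the form [4]

$$p(a,b,c|x,z)=\int d\lambda\,\rho(\lambda)\,p(a|x,\lambda)\,p(b,c|\lambda,z),\tag{1}$$

where the box shared by Bob and Charlie obeys

$$\sum_c p(b,c|\lambda,z)=p(b|\lambda),\qquad \sum_b p(b,c|\lambda,z)=p(c|z).\tag{2}$$

We call this a C-NS model. Exchanging Alice and Charlie gives an NS-C model. A distribution is FNN if it has neither.

Label Bob's four outcomes by $b=(b_1,b_2,b_3)\in\{\pm1\}^3$ with $b_1b_2b_3=-1$, and let

$$\Delta=\{(1,1,1),\,(1,-1,-1),\,(-1,1,-1),\,(-1,-1,1)\}.$$

Alice and Charlie each have seven inputs, three labeled $i\in\{1,2,3\}$ and four labeled $\tau\in\Delta$. Write $\langle A_xB_iC_z\rangle=\sum_{a,b,c}a\,b_i\,c\;p(a,b,c|x,z)$, and similarly for single-party averages. In Appendix A we prove that every C-NS model satisfies

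$$\mathcal W_{\text{C-NS}}:=\sum_{\tau\in\Delta}\sum_{i=1}^3\tau_i\langle A_iB_iC_\tau\rangle-\Big|\sum_{\tau\in\Delta}\langle C_\tau\rangle\Big|\le4,\tag{3}$$

and every NS-C model satisfies

$$\mathcal W_{\text{NS-C}}:=\sum_{\tau\in\Delta}\sum_{i=1}^3\tau_i\langle A_\tau B_iC_i\rangle-\Big|\sum_{\tau\in\Delta}\langle A_\tau\rangle\Big|\le4.\tag{4}$$

Violating both certifies FNN, with no assumption on dimensions or on the validity of quantum theory.

For fixed $b$, the double sum in Eq. (3) is Gisin's elegant Bell expression [13], whose local bound is $6$. The bound drops to $4$ because Charlie's marginal cannot depend on Alice's source. Pauli and tetrahedral directions have also been combined in bilocal inequalities for the Elegant Joint Measurement [14].

***Quantum realization.*** Let source $j$ emit the Bell-diagonal state $\rho_j=\frac14(\mathbb 1+\sum_it_{j,i}\,\sigma_i\otimes\sigma_i)$. Bob performs the complete BSM, with projectors $\Pi_b=\frac14(\mathbb 1+\sum_ib_i\,\sigma_i\otimes\sigma_i)$. Alice and Charlie measure along unit vectors, which we also denote by $x$ and $z$.

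Alice's outcome leaves Bob's first qubit in the subnormalized state $\frac14(\mathbb 1+a\sum_it_{1,i}x_i\sigma_i)$, and Charlie's acts likewise on the second. Therefore

$$p(a,b,c|x,z)=\frac1{16}\Big(1+ac\sum_{i=1}^3b_iT_ix_iz_i\Big),\qquad T_i=t_{1,i}\,t_{2,i}.\tag{5}$$

All single-party averages vanish, and $\langle A_xB_iC_z\rangle=T_ix_iz_i$.

On input $i$, each end party measures $\sigma_i$. On input $\tau$, it measures along $(\tau_1T_1,\tau_2T_2,\tau_3T_3)/|T|$, where $|\cdot|$ is the Euclidean norm. This gives

$$\mathcal W_{\text{C-NS}}=\mathcal W_{\text{NS-C}}=4\sqrt{T_1^2+T_2^2+T_3^2}.\tag{6}$$

The network is thus FNN whenever $T_1^2+T_2^2+T_3^2>1$. This is the condition for the swapped state to violate the three-setting steering inequality of Ref. [15], although here no device is trusted. For the Werner states $\rho_j=v_j\Phi^++(1-v_j)\mathbb 1/4$ we have $T_i=V$, and Eq. (6) equals $4\sqrt3\,V$.

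***Results.*** Our main result is that no choice of settings improves on these.

**Theorem 1.** *Let the sources emit Werner states and let Bob perform the complete BSM. There are two-outcome measurements for Alice and Charlie that make the distribution FNN if and only if $V>1/\sqrt3$.*

Equations (3), (4) and (6) prove one direction, and Appendix B proves the other.

The experiment of Ref. [7] used binary inputs and the three-outcome measurement $\{\Phi^+,\Phi^-,\mathbb 1-\Phi^+-\Phi^-\}$. Each of these restrictions also has an exact threshold (Appendix C).

**Theorem 2.** *Let the sources emit Werner states, and let Alice and Charlie perform two-outcome measurements.*

*(i) With the three-outcome BSM, FNN is attainable if and only if $V>1/K_G(3)$.*

*(ii) If Alice or Charlie has only two settings, FNN is attainable with either BSM if and only if $V>1/\sqrt2$.*

Beating event-ready Bell tests with a BSM therefore takes both the fourth outcome and more than two settings. The thresholds compare as follows.

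| Central measurement | Test | Critical $V$ | Critical $v$ |
|---|---|---|---|
| Three-outcome BSM | Inequalities used in Ref. [7] | $0.849$ | $0.921$ |
| Elegant Joint Measurement | Ref. [4] | – | $0.894$ |
| Either BSM | Event-ready CHSH, optimal for two settings | $1/\sqrt2$ | $0.841$ |
| Three-outcome BSM | Best event-ready test, optimal for any settings | $1/K_G(3)$ | $0.829$–$0.835$ |
| Complete BSM | Eqs. (3) and (4), optimal for any settings | $1/\sqrt3$ | $0.760$ |

The tolerated white noise per source rises to $24\%$, from $8\%$ in Ref. [7] and about $17\%$ for the best event-ready test.

For $1/\sqrt3<V\le1/K_G(3)$, the network is FNN although the swapped state is local for all projective measurements. One of the sources can itself be local in this sense. For example, $v_1=0.6$ and $v_2=0.97$ give $V=0.582$. Both sources are then certified, yet no Bell test with projective measurements on the first would reveal nonlocality. The closest earlier result is that of Bowles, Hirsch and Cavalcanti [16], who reached visibility $1/\sqrt3$ by broadcasting half of a single Werner state to two parties with their own inputs. Here there is no broadcasting channel, Bob has no input, and both sources are certified.

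The same inequalities apply to a line of $n$ Werner sources with a complete BSM at each inner node. They certify FNN whenever $v_1v_2\cdots v_n>1/\sqrt3$ (Appendix D).

***Discussion.*** We have determined how much white noise FNN tolerates in the standard entanglement-swapping experiment. The Bell threshold of the swapped state has no known closed form. The FNN threshold is lower, equals $1/\sqrt3$, and is reached with seven settings per end party.

The improvement requires a complete BSM, which linear optics alone cannot perform deterministically [17]. Superconducting qubits can, and have been used for this purpose in network tests [18]. Theorem 2 shows that new settings or inequalities cannot give the same gain with the measurement of Ref. [7].

Like the inequalities tested there, ours assume independent sources and identical, independent rounds. These assumptions are essential in the new range of visibilities, where the full distribution has a model with a single shared hidden variable. Our results also concern a central node without inputs. If Bob has inputs, each link can be tested separately, which suffices when both visibilities exceed $1/K_G(3)$.

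It remains open whether measurements with more outcomes at the end nodes, or a different measurement at the central node, can lower the threshold further.

## Appendix A: An analytic derivation of the FNN witnesses

**Theorem.** *Every C-NS model satisfies Eq. (3), and every NS-C model satisfies Eq. (4).*

**Proof.** By symmetry it suffices to treat C-NS models. Absorbing Alice's local randomness into $\lambda$ preserves Eq. (2). We may therefore assume that $\lambda$ fixes her outputs $a_1,a_2,a_3$ for the inputs $1,2,3$. Define

$$s(\lambda)=-a_1a_2a_3,\qquad \tau^*(\lambda,b)=s(\lambda)\,(a_1b_1,\,a_2b_2,\,a_3b_3).$$

Since $b_1b_2b_3=-1$, the entries of $\tau^*$ have product $+1$, so $\tau^*\in\Delta$. Two elements of $\Delta$ have inner product $3$ if they are equal and $-1$ otherwise. Hence

$$\sum_i\tau_ia_ib_i=s(\lambda)\,\big(4\delta_{\tau,\tau^*(\lambda,b)}-1\big).$$

Inserting this in Eq. (1) gives

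$$\begin{aligned}\sum_{\tau,i}\tau_i\langle A_iB_iC_\tau\rangle={}&4\int d\lambda\,\rho(\lambda)s(\lambda)\sum_{b,c}c\;p\big(b,c|\lambda,\tau^*(\lambda,b)\big)\\&-\int d\lambda\,\rho(\lambda)s(\lambda)\sum_\tau\sum_{b,c}c\;p(b,c|\lambda,\tau).\end{aligned}$$

The first condition in Eq. (2) implies $|\sum_cc\,p(b,c|\lambda,z)|\le p(b|\lambda)$ for every $z$, including $z=\tau^*(\lambda,b)$. Summing over $b$, the first term is at most $4$.

The second condition implies $\sum_{b,c}c\,p(b,c|\lambda,\tau)=\langle C_\tau\rangle$ for every $\lambda$. The second term therefore has modulus at most $|\sum_\tau\langle C_\tau\rangle|$. ∎

## Appendix B: A model for all measurements at $V\le1/\sqrt3$

**Theorem.** *If $T_1=T_2=T_3=V$ with $0\le V\le1/\sqrt3$, the distribution (5) has a C-NS model valid for all unit vectors $x$ and $z$.*

Every two-outcome qubit measurement is a local post-processing of a projective one, and such post-processing preserves C-NS models. This theorem therefore completes the proof of Theorem 1.

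**Proof.** We solve the problem for finitely many vectors and extend by convexity, as is done for local models of entangled states [19].

*Step 1: reduction.* Let $e_1,e_2,e_3$ be the standard basis, and define

$$\mathcal A=\operatorname{conv}\{\pm e_i,\ \tfrac12(\pm1,\pm1,\pm1)\},\qquad\mathcal C=\operatorname{conv}\{\pm e_i\}.$$

We claim that it suffices to find a random variable $\omega$ and vectors $\alpha(x,\omega)\in\mathcal A$, $\gamma(z,\omega)\in\mathcal C$ such that

$$\mathbb E_\omega[\alpha_i(x,\omega)\,\gamma_i(z,\omega)]=Vx_iz_i\qquad(i=1,2,3).\tag{B1}$$

Take $\lambda=(\omega,g)$, with $g\in\{\pm1\}^3$ uniform and independent of $\omega$. Alice responds as follows.

- If $\alpha=\pm e_i$, she outputs $\pm g_i$.
- If $\alpha=\varepsilon/2$ with $\varepsilon\in\{\pm1\}^3$, she outputs the majority of $\varepsilon_1g_1,\varepsilon_2g_2,\varepsilon_3g_3$.
- For any other $\alpha\in\mathcal A$, she mixes these rules according to a convex decomposition of $\alpha$.

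The majority of three fair signs has correlation $1/2$ with each of them. Thus her mean output $\bar A$ satisfies $\mathbb E_g[\bar A]=0$ and $\mathbb E_g[\bar Ag_i]=\alpha_i$ in every case.

Bob and Charlie use the box

$$p(b,c|\lambda,z)=\frac18\Big(1+c\sum_ib_ig_i\gamma_i(z,\omega)\Big).$$

It is nonnegative because $\sum_i|\gamma_i|\le1$. Its marginals are $p(b|\lambda)=1/4$ and, since $\sum_bb_i=0$, $p(c|z)=1/2$. So Eq. (2) holds.

Multiplying by $(1+a\bar A)/2$ and averaging over $\lambda$ gives $\frac1{16}(1+ac\sum_ib_i\mathbb E_\omega[\alpha_i\gamma_i])$. By Eq. (B1), this is Eq. (5).

*Step 2: two finite models.* Say that $(\omega,\alpha,\gamma)$ *solves* a pair of sets $X,Y\subset\mathbb R^3$ if $\alpha\in\mathcal A$, $\gamma\in\mathcal C$ and

$$\mathbb E_\omega[\alpha_i(x,\omega)\,\gamma_i(y,\omega)]=x_iy_i\qquad(x\in X,\ y\in Y,\ i=1,2,3).\tag{B2}$$

A sign change of $x_i$ or $y_i$ is matched by a sign change of $\alpha_i$ or $\gamma_i$. A convex combination of vectors is matched by the same combination of responses. Both operations preserve $\mathcal A$ and $\mathcal C$. A solution therefore extends to the convex hulls of all sign changes of $X$ and $Y$.

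In both models below, the law of $\omega$ and Charlie's rule are symmetric under relabeling of $\{1,2,3\}$. Alice's responses for permuted vectors are thus obtained by relabeling. We write $m=(\frac12,\frac12,\frac12)$.

*Model I.* Let $\omega$ choose a winner for each of the three pairs in $\{1,2,3\}$ by independent fair coins. Six of the eight outcomes are orderings, written $ijk$ from best to worst. The other two are cycles. In $c_+$, 1 beats 2, 2 beats 3 and 3 beats 1, and $c_-$ is the reverse.

For $y=(e_i+e_j)/2$, set $\gamma=e_w$, where $w$ is the winner of $\{i,j\}$. Equation (B2) then requires that, for all $i\ne j$, the sum of $\alpha_i$ over the four outcomes in which $i$ beats $j$ equals $4x_i$. Alice uses these responses:

| $x$ | 123 | 132 | 213 | 231 | 312 | 321 | $c_+$ | $c_-$ |
|---|---|---|---|---|---|---|---|---|
| $P=(1,\frac14,\frac14)$ | $e_1$ | $e_1$ | $e_1$ | $e_2$ | $e_1$ | $e_3$ | $e_1$ | $e_1$ |
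| $Q=(\frac34,\frac34,0)$ | $e_1$ | $e_1$ | $e_2$ | $e_2$ | $e_1$ | $e_2$ | $e_2$ | $e_1$ |
| $R=(\frac58,\frac58,\frac58)$ | $e_1$ | $e_1$ | $e_2$ | $e_2$ | $e_3$ | $e_3$ | $m$ | $m$ |

The resulting sums of $\alpha_i$ are as required:

| $i$ beats $j$ | Outcomes | $P$ | $Q$ | $R$ |
|---|---|---|---|---|
| 1, 2 | 123, 132, 312, $c_+$ | 4 | 3 | 5/2 |
| 1, 3 | 123, 132, 213, $c_-$ | 4 | 3 | 5/2 |
| 2, 1 | 213, 231, 321, $c_-$ | 1 | 3 | 5/2 |
| 2, 3 | 123, 213, 231, $c_+$ | 1 | 3 | 5/2 |
| 3, 1 | 231, 312, 321, $c_+$ | 1 | 0 | 5/2 |
| 3, 2 | 132, 312, 321, $c_-$ | 1 | 0 | 5/2 |

So Model I solves $(X_{\rm I},Y_{\rm I})$. Here $X_{\rm I}$ is the convex hull of all permutations and sign changes of $P,Q,R$, and $Y_{\rm I}$ is the corresponding hull of $(\frac12,\frac12,0)$.

*Model II.* Let $\omega$ be uniform on $\{1,2,3\}$. For $y=(\frac13,\frac13,\frac13)$ set $\gamma=e_\omega$, and for $y=\frac23e_i$ set $\gamma=e_i$. For $x=(1,\frac12,\frac12)$, set $\alpha=e_1$ if $\omega=1$ and $\alpha=m$ otherwise.

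Then $\alpha_i(x,\omega=i)=x_i$ and $\mathbb E_\omega[\alpha]=\frac23x$, which give Eq. (B2) for the two kinds of $y$. So Model II solves $(X_{\rm II},Y_{\rm II})$. Here $X_{\rm II}$ is the hull of all permutations and sign changes of $(1,\frac12,\frac12)$, and $Y_{\rm II}$ is the corresponding hull of $(\frac13,\frac13,\frac13)$ and $(\frac23,0,0)$.

*Step 3: covering the spheres.* We show that $X_{\rm I}$ and $X_{\rm II}$ each contain the unit ball, and that the Minkowski average $Y=\frac12(Y_{\rm I}+Y_{\rm II})$ contains the ball of radius $1/\sqrt3$.

A compact convex set $S$ contains the centered ball of radius $r$ if and only if $\max_{q\in S}q\cdot u\ge r|u|$ for all $u$. By symmetry we need only consider the cone $\mathcal K=\{u_1\ge u_2\ge u_3\ge0\}$, generated by $(1,0,0)$, $(1,1,0)$ and $(1,1,1)$. By the triangle inequality, if $q\cdot u\ge r|u|$ holds on the generators of a cone, it holds throughout that cone. It therefore suffices to cover $\mathcal K$ with cones and give one point $q\in S$ for each.

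The set $Y$ contains the points

$$\tfrac12\big[(\tfrac12,\tfrac12,0)+(\tfrac23,0,0)\big]=\tfrac1{12}(7,3,0),\qquad\tfrac12\big[(\tfrac12,\tfrac12,0)+(\tfrac13,\tfrac13,\tfrac13)\big]=\tfrac1{12}(5,5,2).$$

The required checks are as follows, with each vector $u$ written as a string of its three entries.

| Set | $q$ | Generators $u$ | $q\cdot u$ | $\lvert u\rvert^2$ |
|---|---|---|---|---|
| $X_{\rm I}$ | $P$ | 211, 100, 210, 321 | $\frac52,\ 1,\ \frac94,\ \frac{15}4$ | 6, 1, 5, 14 |
| $X_{\rm I}$ | $Q$ | 210, 110, 552, 321 | $\frac94,\ \frac32,\ \frac{15}2,\ \frac{15}4$ | 5, 2, 54, 14 |
| $X_{\rm I}$ | $R$ | 552, 111, 211, 321 | $\frac{15}2,\ \frac{15}8,\ \frac52,\ \frac{15}4$ | 54, 3, 6, 14 |
| $X_{\rm II}$ | $(1,\frac12,\frac12)$ | 100, 110, 111 | $1,\ \frac32,\ 2$ | 1, 2, 3 |
| $Y$ | $\frac1{12}(7,3,0)$ | 100, 110, 211 | $\frac7{12},\ \frac{10}{12},\ \frac{17}{12}$ | 1, 2, 6 |
| $Y$ | $\frac1{12}(5,5,2)$ | 110, 111, 211 | $\frac{10}{12},\ 1,\ \frac{17}{12}$ | 2, 3, 6 |

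The rays 100, 210, 110, 552, 111, 211 run in this order around the boundary of $\mathcal K$, and 321 lies in its interior. Hence the cones listed for each set cover $\mathcal K$.

In the first four rows, $(q\cdot u)^2\ge|u|^2$. In the last two, $3(q\cdot u)^2\ge|u|^2$, which reduces to $49\ge48$, $100\ge96$, $289\ge288$ and $3\ge3$.

*Step 4: conclusion.* Every unit vector $x$ lies in both $X_{\rm I}$ and $X_{\rm II}$. For every unit vector $z$ we can write $Vz=\frac12(y^{\rm I}+y^{\rm II})$, with $y^{\rm I}\in Y_{\rm I}$ and $y^{\rm II}\in Y_{\rm II}$.

Include in $\omega$ a fair coin that selects the model. Use the responses for $(x,y^{\rm I})$ in Model I and those for $(x,y^{\rm II})$ in Model II. Then

$$\mathbb E_\omega[\alpha_i\gamma_i]=\tfrac12x_i\,(y_i^{\rm I}+y_i^{\rm II})=Vx_iz_i,$$

which is Eq. (B1). ∎

## Appendix C: The three-outcome measurement and two settings

We prove Theorem 2. As in Appendix B, it suffices to consider projective measurements. We use the theorem of Acín, Gisin and Toner [11]: the correlations $Vx\cdot z$, for unit vectors $x,z\in\mathbb R^3$, have a local model if and only if $V\le1/K_G(3)$.

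Let $D_\pm=\operatorname{diag}(\pm1,\mp1,1)$, and denote Bob's third outcome by $*$. Equation (5) gives

$$p(a,\Phi^\pm,c|x,z)=\tfrac1{16}(1+acV\,x\cdot D_\pm z),\qquad p(a,*,c|x,z)=\tfrac18(1-acVx_3z_3).$$

**Proof of the "if" parts.** This is the event-ready argument of Ref. [4]. In a C-NS model,

$$p(a,c|x,z,b)=\int d\lambda\,\frac{\rho(\lambda)p(b|\lambda)}{p(b)}\,p(a|x,\lambda)\,p(c|z,\lambda,b),$$

which is a local model. The same holds for NS-C models.

Conditioned on $\Phi^+$, the quantum correlations are $Vx\cdot D_+z$. They violate some Bell inequality if $V>1/K_G(3)$, and the CHSH inequality if $V>1/\sqrt2$.

**Proof of "only if" in (i).** Let $V\le1/K_G(3)$. Choose a local model with mean outputs $f(x,\lambda),h(z,\lambda)\in[-1,1]$ and $\mathbb E[fh]=Vx\cdot z$. Multiplying both by a shared fair sign, we may assume $\mathbb E[f]=\mathbb E[h]=0$.

Alice outputs with mean $f$. The box gives Bob the outcomes $\Phi^+,\Phi^-,*$ with probabilities $\frac14,\frac14,\frac12$. Conditioned on these, Charlie's output has means

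$$h(D_+z,\lambda),\qquad h(D_-z,\lambda),\qquad-\tfrac12\big[h(D_+z,\lambda)+h(D_-z,\lambda)\big],$$

respectively. Charlie's overall mean is zero for every $\lambda$, so Eq. (2) holds.

The conditional marginals of Alice and Charlie vanish. Their conditional correlations are $Vx\cdot D_\pm z$ and $-\frac V2x\cdot(D_++D_-)z=-Vx_3z_3$, as required.

**Proof of "only if" in (ii).** By symmetry, suppose that Alice has the two settings $x$ and $x'$. The Werner distribution (5) also arises from two perfect pairs when she measures the unsharp observables $Vx\cdot\sigma$ and $Vx'\cdot\sigma$.

These are jointly measurable if $V(|x+x'|+|x-x'|)\le2$ [20], which holds for $V\le1/\sqrt2$. Let $\lambda$ be the outcome of the joint measurement. It fixes Alice's outputs and determines the state of Bob's first qubit, which he can prepare himself from $\lambda$. This is a C-NS model. ∎

## Appendix D: Line networks

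Consider $n\ge2$ sources in a line between Alice and Charlie. The inner nodes have no inputs and return outcomes $b^{(1)},\dots,b^{(n-1)}$, labeled as before. Define

$$b_i=(-1)^n\prod_kb_i^{(k)},$$

so that $b_1b_2b_3=-1$.

If source $j$ is classical, its value $\lambda$ splits the line into a left and a right part:

$$p=\int d\lambda\,\rho(\lambda)\,p_L(a,b_L|x,\lambda)\,p_R(b_R,c|z,\lambda).$$

Here $b_L$ and $b_R$ collect the inner outcomes on each side. We assume only no-signaling. That is, the marginals of $b_L$ and $b_R$ do not depend on $x$ and $z$, and the marginal of an end party not attached to source $j$ does not depend on $\lambda$.

**Theorem.** *If $p(a,b,c|x,z)$ violates both Eqs. (3) and (4), no source of the line is classical. Werner sources and complete BSMs achieve this whenever $\prod_jv_j>1/\sqrt3$.*

**Proof.** Suppose source $j<n$ is classical, and take $(\lambda,b_L)$ as the hidden variable. Its distribution does not depend on the inputs, and Charlie's marginal does not depend on it. Since $b$ is a function of $b_L$ and $b_R$, the distribution $p(a,b,c|x,z)$ has a C-NS model and obeys Eq. (3). If source $n$ is classical, the mirror argument gives Eq. (4).

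For the quantum value, Eq. (5) shows that each BSM has uniform outcomes. It leaves a Bell-diagonal state whose coefficients are the products of the incoming coefficients and $b_i^{(k)}$. By induction, $p(a,b,c|x,z)$ has the form (5) with $T_i=(-1)^n\prod_jt_{j,i}$. Equation (6) then gives $4\sqrt3\prod_jv_j$ for both witnesses. ∎
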